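\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[A short proof of existence for $p$-Euler-alignment]{The $p$-Euler-alignment system: a short proof of monokineticity and of the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi, Fabisiak and Peszek that weak solutions of the strongly singular $p$-Euler-alignment system arise as mean-field limits of Cucker-Smale particles. The main simplification concerns monokineticity. If the diagonal is kept in the dissipation functional, this functional is lower semicontinuous and is finite only on monokinetic measures. Monokineticity can therefore be checked at each time separately. Collision-avoidance is not needed either. The proof covers all $\alpha\ge d$ and $p\ge\max\{2,\alpha\}$, and one further estimate removes the non-atomicity hypothesis from the existence result in the critical case $p=\alpha$.
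\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge2$ and $\Gamma(w):=|w|^{p-2}w$. This paper concerns the $p$-Euler-alignment system
\begin{equation}\label{e:macro}
\left\{
\begin{array}{l}
\partial_t\rho+\operatorname{div}_x(\rho u)=0,\\[1mm]
\displaystyle\partial_t(\rho u)+\operatorname{div}_x(\rho u\otimes u)=\int_{\R^d}\frac{\Gamma(u(y)-u(x))}{|x-y|^\alpha}\,\rho(x)\rho(y)\dd y
\end{array}
\right.
\end{equation}
for a density $\rho$ and a velocity $u$ on $\R^d$, in the strongly singular regime $\alpha\ge d$. Its microscopic counterpart is the $p$-Cucker-Smale system
\begin{equation}\label{e:micro}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j:\ x_j\ne x_i}\frac{\Gamma(v_j-v_i)}{|x_j-x_i|^\alpha},\qquad (x_i,v_i)(0)=(x_{i0},v_{i0}),\quad i=1,\dots,N.
\end{equation}
We always assume that
\begin{equation}\label{e:compat}
x_{i0}=x_{j0}\quad\Longrightarrow\quad v_{i0}=v_{j0},
\end{equation}
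which is automatic for distinct initial positions. Proposition \ref{p:particles} provides a global solution of \eqref{e:micro}. It is classical until particles meet, and particles that meet do so with equal velocities and then stay together. Its empirical measure, also called an \emph{atomic solution}, is
\[
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x_i(t)}(x)\otimes\delta_{v_i(t)}(v).
\]

The \emph{local quantities} of a family $\{\mu_t\}$ of probability measures on $\R^d_x\times\R^d_v$ are the $x$-marginal $\rho_t$ and the conditional mean velocity $u$:
\begin{equation}\label{e:local}
\mu_t=\sigma_{t,x}(v)\otimes\rho_t(x),\qquad u(t,x):=\int_{\R^d}v\dd\sigma_{t,x}(v).
\end{equation}
We call $\mu_t$ \emph{monokinetic} if $\mu_t=\delta_{u(t,x)}(v)\otimes\rho_t(x)$. A sequence of initial configurations, one for each $N$, is \emph{admissible} for $(\rho_0,u_0)$ if it is uniformly bounded, satisfies \eqref{e:compat}, and $\mu_0^N\rightharpoonup\mu_0:=\delta_{u_0(x)}(v)\otimes\rho_0(x)$.

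\begin{theo}\label{t:main}
Let $T>0$, $\alpha\ge d$ and $p\ge\max\{2,\alpha\}$. Let $\rho_0\in\cP(\R^d)$ have compact support, and let $u_0\in L^\infty(\rho_0;\R^d)$. For any admissible initial configurations there is a subsequence along which $\mu^N_t\rightharpoonup\mu_t$ for every $t\in[0,T]$. The limits are probability measures supported in one compact set, and are monokinetic for a.a. $t$. Their local quantities form a weak solution of \eqref{e:macro} with data $(\rho_0,u_0)$, in the sense of Definition \ref{d:weak}, in each of the following cases:
\begin{enumerate}
\item $p>\alpha$;
\item $p=\alpha$ and $\rho_t$ is non-atomic for a.a. $t\in[0,T]$;
\item $p=\alpha$ and $\rho_0^N(\{a\})\to\rho_0(\{a\})$ for every atom $a$ of $\rho_0$.
\end{enumerate}
There always exist admissible configurations with distinct positions, and admissible configurations with the convergence required in \textup{(3)}.
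\end{theo}

Cases (1) and (2), restricted to $p\le\alpha+2$, are the main theorem of {\sc Choi, Fabisiak and Peszek} \cite[Theorem 1.1]{CFP}, and our purpose is to prove that theorem simply. The range $p>\alpha+2$ needs no additional argument. Case (3) takes one more paragraph and makes existence unconditional when $p=\alpha$, for instance for the linear planar model $p=\alpha=d=2$. We do not address $p<\alpha$ or uniqueness.

\subsection{Singular Cucker-Smale dynamics and its limits}
The particle model goes back to {\sc Cucker and Smale} \cite{CS}. Singular weights were considered by {\sc Ha and Liu} \cite{HL}, and nonlinear couplings by {\sc Ha, Ha and Kim} \cite{HHK}; see {\sc Tadmor} \cite{T} for the hydrodynamic picture. The strongly singular mean-field limit was first carried out by {\sc Fabisiak and Peszek} \cite{FP} for $p=2$ and $d\le\alpha\le2$, and was then extended in \cite{CFP}. For bounded weights the limit need not be monokinetic; the resulting Reynolds stress is studied by {\sc Carrillo, Choi and Tadmor} \cite{CCT}.

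For $\alpha\ge1$, collisions were excluded by {\sc Carrillo, Choi, Mucha and Peszek} \cite{CCMP} when $p=2$, and by {\sc Markou} \cite{M} when $1<p<3$. The construction in \cite{CFP} rests on an extension of these results to $p\le\alpha+2$. We instead continue the solution through collisions, as {\sc Peszek} \cite{P} did for weakly singular weights; compare also the sticky dynamics of {\sc Leslie and Tan} \cite{LT}. This is shorter, and it is necessary at one point of the range. For $(p,\alpha)=(3,1)$ collisions can occur, contrary to what \cite[Theorem 1.2]{CFP} states for this pair. For all other exponents of \cite[Theorem 1.1]{CFP}, our solutions starting from distinct positions are the classical collision-free ones. Both facts are checked in the Appendix, which the proof of Theorem \ref{t:main} does not use.

\subsection{Monokineticity and the role of the diagonal}
The main difficulty is to show that the limit is monokinetic. In \cite{FP,CFP} the dissipation is an integral over $\{x\ne x'\}$, so it cannot detect several velocities carried by a single atom of the density. Those papers use a dynamical criterion \cite[Theorem 1.1]{FP}, inspired by {\sc Jabin and Rey} \cite{JR}. It requires two properties of the curve $t\mapsto\mu_t$, local mass preservation and steady flow, which then have to be verified for the limit.

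Our observation is that the diagonal need not be removed. Give $|v-v'|^p/|x-x'|^\alpha$ the value $+\infty$ when $x=x'$ and $v\ne v'$. The particles never charge this set, so their energy identity is unchanged. The integrand is still lower semicontinuous, so the limit inherits the stronger bound. That bound implies monokineticity at a fixed time, by the classical fact that no nonzero measure on $\R^d$ has finite Riesz energy of order $\alpha\ge d$ (cf. \cite[Chapter 8]{Mat}; we include the proof). The dynamical criterion and the verification of its hypotheses are thus replaced by Lemma \ref{l:mono}.

The remaining steps are streamlined versions of known arguments. The bound on the time variation of observables, the truncation of the force, and the treatment of cases (1) and (2) come from \cite{FP,CFP}. The splitting into clusters comes from \cite{CCMP}. Case (3) is a pairwise form of the logarithmic estimate in \cite[Theorem 3.1]{CCMP}, combined with Chebyshev's inequality in the manner of {\sc Crippa and De Lellis} \cite{CDL}. No result of these papers is assumed.

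Section \ref{s:prelim} contains the weak formulation and the monokineticity lemma. We solve the particle system in Section \ref{s:particles}, extract a limit in Section \ref{s:compact}, and identify its equations in Section \ref{s:limit}.

\subsection*{Notation}
We write $\cP(\Omega)$ for the probability measures on $\Omega$, $\rightharpoonup$ for narrow convergence, and $d_{BL}$ for the bounded-Lipschitz distance. The formula $\mu=\sigma_x(v)\otimes\rho(x)$ denotes disintegration with respect to the $x$-marginal \cite[Theorem 5.3.1]{AGS}, and $\rho^N_t$ is the $x$-marginal of $\mu^N_t$. A prime on a function means evaluation at $(x',v')$ in place of $(x,v)$. In both $\R^{2d}$ and $\R^{4d}$ we set
\[
\Delta:=\{x=x'\},\qquad S_r:=\{0<|x-x'|<r\}.
\]
Constants hidden in $\lesssim$ do not depend on $N$, $t$ or $r$.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak formulation}

\begin{definition}[\textbf{Weak solution}]\label{d:weak}
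A pair $(\rho,u)$, with $\rho\in C([0,T];(\cP(\R^d),d_{BL}))$ and $u$ Borel, is a weak solution of \eqref{e:macro} with data $(\rho_0,u_0)$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item The supports of $\rho_t$ lie in a fixed ball, and $u$ is bounded $\rho_t\dd t$-a.e.
\item For a.a. $t\in[0,T]$,
\[
\int|u(t,x)|^2\dd\rho_t+\int_0^t\int_{\R^{2d}\setminus\Delta}\frac{|u(s,x)-u(s,x')|^p}{|x-x'|^\alpha}\dd[\rho_s\otimes\rho_s]\dd s\le\int|u_0|^2\dd\rho_0.
\]
\item For all $\psi\in C^1([0,T]\times\R^d)$ and $\phi\in C^1([0,T]\times\R^d;\R^d)$ vanishing near $t=T$,
\begin{equation}\label{e:cont}
\int\psi(0,x)\dd\rho_0+\int_0^T\int(\partial_t\psi+u\cdot\nabla_x\psi)\dd\rho_t\dd t=0
\end{equation}
and
\begin{multline}\label{e:mom}
\int u_0\cdot\phi(0,x)\dd\rho_0+\int_0^T\int u\cdot\big(\partial_t\phi+(u\cdot\nabla_x)\phi\big)\dd\rho_t\dd t\\
=\frac12\int_0^T\int_{\R^{2d}\setminus\Delta}\frac{(\phi-\phi')\cdot\Gamma(u-u')}{|x-x'|^\alpha}\dd[\rho_t\otimes\rho_t]\dd t.
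\end{multline}
\end{enumerate}
\end{definition}

This is \cite[Definition 2.5]{CFP} with two misprints corrected: the time variable inside the dissipation, and the sign on the right of \eqref{e:mom}, which is dictated by \eqref{e:macro}.

\subsection{Monokineticity}
For a compactly supported $\mu\in\cP(\R^{2d})$ define the energy and the dissipation by
\begin{equation}\label{e:D}
E[\mu]:=\int|v|^2\dd\mu,\qquad D[\mu]:=\sup_{\epsilon>0}\int_{\R^{4d}}\frac{|v-v'|^p}{(|x-x'|+\epsilon)^\alpha}\dd[\mu\otimes\mu].
\end{equation}
By monotone convergence,
\[
D[\mu]=\int_{\R^{4d}}g\dd[\mu\otimes\mu],\qquad g:=\frac{|v-v'|^p}{|x-x'|^\alpha},
\]
where on $\Delta$ we put $g=0$ if $v=v'$ and $g=+\infty$ otherwise. For compact $\Omega$, the functional $D$ is a supremum of narrowly continuous functionals on $\cP(\Omega)$, and hence is lower semicontinuous there.

\begin{lem}\label{l:mono}
Let $\alpha\ge d$ and $p\ge2$. Every compactly supported $\mu\in\cP(\R^{2d})$ with $D[\mu]<\infty$ is monokinetic.
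\end{lem}

\begin{proof}
Write $\mu=\sigma_x\otimes\rho$. Let $u(x)$ be the mean of $\sigma_x$, and let $\theta(x):=\int|v-u(x)|^2\dd\sigma_x$ be its variance. By Jensen's inequality,
\[
\int|v-v'|^p\dd[\sigma_x\otimes\sigma_{x'}]\ge\Big(\int|v-v'|^2\dd[\sigma_x\otimes\sigma_{x'}]\Big)^{p/2}=\big(\theta+\theta'+|u-u'|^2\big)^{p/2}\ge(\theta\theta')^{p/4}.
\]
Insert this into \eqref{e:D} and let $\epsilon\to0$. The finite measure $\nu:=\theta^{p/4}\rho$ then satisfies
\[
\int_{\R^{2d}}|x-x'|^{-\alpha}\dd[\nu\otimes\nu]\le D[\mu]<\infty,
\]
with the integrand equal to $+\infty$ on $\Delta$. In particular $[\nu\otimes\nu](\Delta)=0$.

Enclose the support of $\nu$ in a half-open cube of diameter $L$, and split this cube into $n^d$ half-open cubes $Q$ of diameter $L/n$. The Cauchy-Schwarz inequality gives
\[
\nu(\R^d)^2\le n^d\sum_Q\nu(Q)^2\le L^\alpha n^{d-\alpha}\int_{\{|x-x'|\le L/n\}}|x-x'|^{-\alpha}\dd[\nu\otimes\nu].
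\]
Here $n^{d-\alpha}\le1$, and the last integral tends to $0$ as $n\to\infty$ by dominated convergence. Thus $\nu=0$, which means that $\theta=0$ $\rho$-a.e.
\end{proof}

\section{The particle system}\label{s:particles}

We abbreviate $g_{ij}:=g(x_i,v_i,x_j,v_j)$, so that $D[\mu^N_t]=N^{-2}\sum_{i,j}g_{ij}(t)$.

\begin{prop}\label{p:particles}
Let $\alpha\ge1$ and $p\ge2$, and assume \eqref{e:compat} and $\max_i|v_{i0}|\le M$. Then there is a continuous curve $(x_i,v_i)_{i=1}^N$ on $[0,\infty)$ which, apart from finitely many times, is $C^1$ and solves \eqref{e:micro}, and which has the following properties:
\begin{enumerate}[label=(\roman*)]
\item if $x_i(s)=x_j(s)$, then $(x_i,v_i)(t)=(x_j,v_j)(t)$ for all $t\ge s$;
\item $\max_i|v_i(t)|\le M$ for all $t$;
\item $E[\mu^N_t]+\int_0^tD[\mu^N_s]\dd s=E[\mu^N_0]$ for all $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard each group of coinciding particles as one particle carrying their total mass. While the groups stay apart, the resulting ODE is locally Lipschitz, so it has a maximal solution on some $[0,t_*)$. If $|v_i|$ is maximal at a given time, then $v_i\cdot(v_j-v_i)\le0$ for all $j$, and so $\frac{\dd}{\dd t}|v_i|^2\le0$. This gives (ii) on $[0,t_*)$. Symmetrizing in $i$ and $j$ gives $\frac{\dd}{\dd t}E[\mu^N_t]=-D[\mu^N_t]$, because coinciding particles have $g_{ij}=0$. This is (iii) on $[0,t_*)$.

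Suppose $t_*<\infty$. By (ii) the positions have limits at $t_*$. Let $C$ be the set of all indices with a given limit position. For $i\in C$, the force $f_i$ exerted on particle $i$ by the particles outside $C$ is bounded near $t_*$. Put
\[
\bar v:=\frac1{|C|}\sum_{i\in C}v_i,\qquad W:=\sum_{i\in C}|v_i-\bar v|^2.
\]
The forces within $C$ are antisymmetric, so
\begin{equation}\label{e:cluster}
\dot{\bar v}=\frac1{|C|}\sum_{i\in C}f_i,\qquad \dot W=-\frac1N\sum_{i,j\in C}g_{ij}+2\sum_{i\in C}(v_i-\bar v)\cdot f_i.
\end{equation}
In particular $\bar v$ has a limit at $t_*$. At each time some pair in $C$ has $|v_i-v_j|^2\ge W/N$, while every pair in $C$ has $|x_i-x_j|\le2M(t_*-t)$. Hence, near $t_*$,
\[
\dot W\le-c_0W^{p/2}(t_*-t)^{-\alpha}+c_1
\]
for some $c_0,c_1>0$. So $W-c_1t$ is non-increasing, and $W\ge0$ has a limit at $t_*$. This limit is zero, since $(t_*-t)^{-\alpha}$ is not integrable at $t_*$.

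Thus all velocities in $C$ have the same limit. The solution extends continuously to $t_*$, where it again satisfies \eqref{e:compat}, and (iii) extends by monotone convergence. By maximality at least two groups meet at $t_*$. We merge the groups that meet and restart, which can happen at most $N-1$ times.
\end{proof}

\section{Compactness of atomic solutions}\label{s:compact}

From now on we work under the assumptions of Theorem \ref{t:main}, with admissible configurations bounded by $M$. By Proposition \ref{p:particles},
\begin{equation}\label{e:bounds}
\operatorname{spt}\mu^N_t\subset\Omega:=\{|x|\le(T+1)M,\ |v|\le M\}\quad\text{for }t\in[0,T],\qquad\int_0^TD[\mu^N_t]\dd t\le M^2.
\end{equation}
Let $\Phi(t,x,v)$ be $C^1$, with $\nabla_v\Phi$ Lipschitz on $[0,T]\times\Omega$. The chain rule and symmetrization give, apart from finitely many times,
\begin{equation}\label{e:kinetic}
\frac{\dd}{\dd t}\int\Phi\dd\mu^N_t=\int(\partial_t\Phi+v\cdot\nabla_x\Phi)\dd\mu^N_t-\frac12\int_{\R^{4d}\setminus\Delta}\frac{(\nabla_v\Phi-\nabla_v\Phi')\cdot\Gamma(v-v')}{|x-x'|^\alpha}\dd[\mu^N_t\otimes\mu^N_t].
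\end{equation}
Since $|x-x'||v-v'|^{p-1}\le|x-x'|^p+|v-v'|^p$, the last integrand is $\lesssim|x-x'|^{p-\alpha}+g$ in absolute value. As $p\ge\alpha$, we obtain
\begin{equation}\label{e:BV}
\Big|\frac{\dd}{\dd t}\int\Phi\dd\mu^N_t\Big|\lesssim1+D[\mu^N_t].
\end{equation}
Hence the continuous function $t\mapsto\int\Phi\dd\mu^N_t$ is absolutely continuous, and its variation is bounded uniformly in $N$.

\begin{prop}\label{p:compact}
Along a subsequence, $\mu^N_t\rightharpoonup\mu_t\in\cP(\Omega)$ for every $t\in[0,T]$. The curve $t\mapsto\rho_t$ is Lipschitz for $d_{BL}$,
\begin{equation}\label{e:energy}
E[\mu_t]+\int_0^tD[\mu_s]\dd s\le E[\mu_0]\qquad\text{for every }t\in[0,T],
\end{equation}
and $\mu_t$ is monokinetic for a.a. $t$.
\end{prop}

\begin{proof}
By Helly's selection theorem, a uniformly bounded sequence of functions on $[0,T]$ with uniformly bounded variation has a subsequence converging at every point. A diagonal argument therefore gives a subsequence along which $\int\Phi\dd\mu^N_t$ converges for every $t$ and every monomial $\Phi(x,v)$. Polynomials are dense in $C(\Omega)$, so $\mu^N_t$ converges narrowly for every $t$. The bound $d_{BL}(\rho^N_t,\rho^N_s)\le M|t-s|$ passes to the limit.

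Since $E$ is continuous and $D$ is lower semicontinuous on $\cP(\Omega)$, Fatou's lemma turns Proposition \ref{p:particles}(iii) into \eqref{e:energy}. Thus $D[\mu_t]<\infty$ for a.a. $t$, and Lemma \ref{l:mono} applies.
\end{proof}

The curve $t\mapsto\mu_t$ is Borel, being a pointwise limit of continuous curves. Disintegrating $\mu_t\dd t$ over $(t,x)$ gives a jointly Borel version of $u$ in \eqref{e:local}. Moreover, $\mu^N_t\otimes\mu^N_t\rightharpoonup\mu_t\otimes\mu_t$ for every $t$. By dominated convergence in $t$, we may therefore pass to the limit in the integral of any continuous function against $\mu^N_t\dd t$ or $[\mu^N_t\otimes\mu^N_t]\dd t$.

\section{Passage to the macroscopic system}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
$\diamond$ {\sc Step 1.} {\it Initial configurations.}
Fix a bounded Borel representative of $u_0$, and let $\xi_1,\xi_2,\dots$ be independent samples from $\rho_0$. Put $x_{i0}=\xi_i$ and $v_{i0}=u_0(\xi_i)$. Apply the strong law of large numbers to the monomials in $(x,v)$ and to the indicators of the countably many atoms of $\rho_0$. It shows that, almost surely, these configurations are admissible and satisfy the convergence in (3). Moving each position by at most $1/N$ produces admissible configurations with distinct positions.

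\smallskip
$\diamond$ {\sc Step 2.} {\it The regular terms.}
Take any admissible configurations and the limit from Proposition \ref{p:compact}. Since $\mu_t$ is monokinetic for a.a. $t$, items (i) and (ii) of Definition \ref{d:weak} follow from $\mu_t\in\cP(\Omega)$ and \eqref{e:energy}. Integrating \eqref{e:kinetic} with $\Phi=\psi(t,x)$ and letting $N\to\infty$ gives \eqref{e:cont}. The choice $\Phi=v\cdot\phi(t,x)$ gives
\begin{equation}\label{e:momN}
\int v\cdot\phi(0,x)\dd\mu^N_0+\int_0^T\int v\cdot\big(\partial_t\phi+(v\cdot\nabla_x)\phi\big)\dd\mu^N_t\dd t=\frac12\int_0^T\int G\dd[\mu^N_t\otimes\mu^N_t]\dd t,
\end{equation}
where
\[
G:=\frac{(\phi-\phi')\cdot\Gamma(v-v')}{|x-x'|^\alpha}\quad\text{off }\Delta,\qquad G:=0\quad\text{on }\Delta.
\]
The left-hand side of \eqref{e:momN} converges, and by monokineticity its limit is the left-hand side of \eqref{e:mom}.

\smallskip
$\diamond$ {\sc Step 3.} {\it The alignment term.}
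Off the diagonal,
\begin{equation}\label{e:G}
|G|\lesssim|x-x'|^{1-\alpha}|v-v'|^{p-1}=|x-x'|^{1-\alpha/p}\,g^{1-1/p}.
\end{equation}
So $G$ is integrable against $[\mu_t\otimes\mu_t]\dd t$, by \eqref{e:energy} and $p\ge\alpha$. For $r>0$ the function
\[
G_r:=\frac{(\phi-\phi')\cdot\Gamma(v-v')}{\max\{|x-x'|,r\}^\alpha}
\]
is continuous, satisfies $|G_r|\le|G|$, and equals $G$ outside $S_r$. By its continuity, and then by dominated convergence,
\[
\lim_{r\to0}\lim_{N\to\infty}\int_0^T\int G_r\dd[\mu^N_t\otimes\mu^N_t]\dd t=\int_0^T\int G\dd[\mu_t\otimes\mu_t]\dd t.
\]
By monokineticity, half of the last integral is the right-hand side of \eqref{e:mom}. The truncation error is controlled by \eqref{e:G}, H\"older's inequality and \eqref{e:bounds}:
\[
\int_0^T\int|G-G_r|\dd[\mu^N_t\otimes\mu^N_t]\dd t\lesssim\omega_N(r)^{1/p},\qquad\omega_N(r):=r^{p-\alpha}\int_0^T[\rho^N_t\otimes\rho^N_t](S_r)\dd t.
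\]
It therefore remains to show that
\begin{equation}\label{e:goal}
\lim_{r\to0}\limsup_{N\to\infty}\omega_N(r)=0.
\end{equation}

\smallskip
$\diamond$ {\it Case} (1). Here $\omega_N(r)\le Tr^{p-\alpha}$, and \eqref{e:goal} follows.

\smallskip
$\diamond$ {\it Case} (2). The portmanteau theorem for closed sets and the reverse Fatou lemma give
\[
\limsup_{N\to\infty}\omega_N(r)\le\int_0^T[\rho_t\otimes\rho_t](\{|x-x'|\le r\})\dd t\xrightarrow{r\to0}\int_0^T[\rho_t\otimes\rho_t](\Delta)\dd t=0.
\]
This completes the proof of \cite[Theorem 1.1]{CFP}.

\smallskip
$\diamond$ {\it Case} (3). Let $0<r<\delta$, and suppose that $0<|x_i(t)-x_j(t)|<r$. By Proposition \ref{p:particles}(i), these two particles have not met during $[0,t]$. So either $0<|x_{i0}-x_{j0}|<\delta$ or, as $p=\alpha$,
\[
\log\frac\delta r\le\log\frac{|x_{i0}-x_{j0}|}{|x_i(t)-x_j(t)|}\le\int_0^t\frac{|v_i-v_j|}{|x_i-x_j|}\dd s\le T^{1-1/p}\Big(\int_0^Tg_{ij}\dd s\Big)^{1/p}.
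\]
Counting the pairs of the second kind by Chebyshev's inequality and \eqref{e:bounds}, we find
\begin{equation}\label{e:log}
[\rho^N_t\otimes\rho^N_t](S_r)\le[\rho^N_0\otimes\rho^N_0](S_\delta)+\frac{T^{p-1}M^2}{(\log(\delta/r))^p}.
\end{equation}
The hypothesis in (3) and Fatou's lemma yield
\[
\liminf_{N\to\infty}[\rho^N_0\otimes\rho^N_0](\Delta)\ge\sum_a\rho_0(\{a\})^2=[\rho_0\otimes\rho_0](\Delta).
\]
Subtracting this from the portmanteau inequality for $\{|x-x'|\le\delta\}$ gives
\[
\limsup_{N\to\infty}[\rho^N_0\otimes\rho^N_0](S_\delta)\le[\rho_0\otimes\rho_0](\{0<|x-x'|\le\delta\})\xrightarrow{\delta\to0}0.
\]
Now integrate \eqref{e:log} in $t$, and let $N\to\infty$, then $r\to0$, then $\delta\to0$. This proves \eqref{e:goal}.
\end{proof}

\appendix

\section{Collision-avoidance and the exponents $(p,\alpha)=(3,1)$}

The following two facts serve only to compare our particle solutions with those of \cite{CFP}. The first is a short version of the argument given there, which controls the ratio of relative velocity to relative position.

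\begin{prop}
Let $\alpha\ge1$, $2\le p\le\alpha+2$ and $(p,\alpha)\ne(3,1)$. Solutions of \eqref{e:micro} with distinct initial positions never collide.
\end{prop}

\begin{proof}
Let $t_*$ be a first collision time, and let $C$ be a cluster with $|C|\ge2$, as in the proof of Proposition \ref{p:particles}. Let $\bar x$ be its mean position, and put $X:=(\sum_{i\in C}|x_i-\bar x|^2)^{1/2}$, $V:=W^{1/2}$ and $q:=V/X$. Then $|\dot X|\le V$, and $X,V\to0$ as $t\to t_*$.

Near $t_*$ we have $f_i=f(t,x_i,v_i)$, where $f$ is Lipschitz in $(x,v)$ near the cluster, uniformly in $t$. Replacing each $f_i$ by $f_i-f(t,\bar x,\bar v)$ does not change the last sum in \eqref{e:cluster}. Hence $V\dot V\le-c_0V^pX^{-\alpha}+c_1V(X+V)$ for some $c_0,c_1>0$. Wherever $q\ge1$, it follows that
\[
\dot q\le\frac{\dot V}{X}+q^2\le q^2\big(1+2c_1-c_0V^{p-3}X^{1-\alpha}\big).
\]
If $p\le3$, then $V^{p-3}X^{1-\alpha}\to\infty$, because $(p,\alpha)\ne(3,1)$. If $p>3$, then $V^{p-3}X^{1-\alpha}=q^{p-3}X^{p-2-\alpha}\ge q^{p-3}$ once $X\le1$. In both cases $\dot q<0$ whenever $t$ is close to $t_*$ and $q$ exceeds a fixed constant. So $q$ is bounded, and $|\frac{\dd}{\dd t}\log X|\le q$ contradicts $X\to0$.
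\end{proof}

\begin{rem}
Let $(p,\alpha)=(3,1)$, $d=1$ and $N=3$. Take initial positions $(0,\epsilon,4)$ and velocities $(1,0,0)$, with $0<\epsilon<1/6$, and suppose that there is no collision in $[0,1]$. On this interval all speeds are at most $1$, and the third particle stays at distance at least $1$ from the other two. Thus $z:=x_2-x_1>0$ satisfies
\[
\ddot z=-\frac23\,\frac{|\dot z|\dot z}{z}+O(z+|\dot z|),
\]
with a constant independent of $\epsilon$. For $q:=-\dot z/z$ this gives $\dot q\ge\frac13q^2-c(1+q)$ as long as $q>0$, and $q(0)=1/\epsilon$. For small $\epsilon$ we get $\dot q\ge q^2/6$, so $q$ blows up by time $6\epsilon<1$. This is a contradiction, so a collision does occur. Theorem \ref{t:main} covers these exponents nonetheless.
\end{rem}

\end{document}
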